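\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}
\title{On the Size of Atoms in Power Monoids of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of order $n$. An atom of the power monoid of $G$ is a set with at least two elements that is not a product of two such sets. We study the least number, $\df(G)$, of elements of $G$ that an atom has to omit.

We prove that $\frac16 n/\log n<\df(G)\le((\log 2)^2+o(1))\,n/\log n$ for every group of large order $n$. For groups of prime order, this closes the gap left by Gyarmati, Konyagin, and S\'ark\"ozy, whose upper bound was of order $n\log\log n/\sqrt{\log n}$. We also show that, in cyclic groups, $(\log 2)^2$ is the sharp threshold constant for a dense random set to be an atom.

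Next, we prove that our upper bound is asymptotically attained by the groups $\SL_2(\mathbf F_q)$, but not by elementary abelian $2$-groups. Finally, we locate a second threshold, at $n/(\log n)^{2+o(1)}$ omitted elements, for decompositions into three summands in abelian groups.
\end{abstract}
\maketitle

\section{Introduction}
Deciding which sets are sumsets is an old theme of Arithmetic Combinatorics. Fan and Tringali \cite{FT} recast it as a problem in Factorization Theory: The non-empty subsets of a finite group $G$ form a monoid $\mathcal P_{\rm fin}(G)$ under setwise multiplication, and the sets of size at least two with no non-trivial decomposition are its atoms. Antoniou and Tringali \cite{AT} developed the arithmetic of this monoid. While noting that a full description of the atoms is out of reach, they showed how much can be gained from a supply of large ones. Their realization of intervals as sets of minimal lengths rests on atoms of size about $n/4$ in $\ZZ/n\ZZ$, see \cite[Proposition 5.3]{AT}.

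In the present work, we ask how large an atom can be. More in detail, let $n:=|G|$ and define the \emph{atomic defect} of $G$ by
\[
\df(G):=\inf\{|G\smallsetminus X|: X\text{ is an atom of }\mathcal P_{\rm fin}(G)\}.
\]
Gyarmati, Konyagin, and S\'ark\"ozy \cite{GKS} proved that, for $p$ a large prime,
\[
\frac{p}{\log p}\ll\df(\ZZ/p\ZZ)\ll\frac{p\log\log p}{\sqrt{\log p}}.
\]
To our knowledge, these are the best bounds in the literature. After fixing terminology in \S\,\ref{sec:prelim}, we determine in \S\,\ref{sec:defect} the order of magnitude of the defect for all finite groups at once (Theorem \ref{th:main}):
\begin{equation}\label{eq:main}
\frac{n}{6\log n}<\df(G)\le\bigl((\log2)^2+o(1)\bigr)\frac{n}{\log n}\qquad(n\to\infty).
\end{equation}
The two sides differ by a factor smaller than $3$. The upper bound comes from a threshold theorem for random sets, which is sharp in all cyclic groups and all groups of odd order (Theorem \ref{th:threshold}).

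In \S\,\ref{sec:sharp}, we show that the constant $(\log 2)^2=0.4804\ldots$ in \eqref{eq:main} cannot be lowered: In $\SL_2(\mathbf F_q)$, no construction does asymptotically better than the random one (Theorem \ref{th:SL2}). By contrast, the constant can be replaced with $0.3658\ldots$ in elementary abelian $2$-groups (Theorem \ref{th:two}), so there is no asymptotic formula for $\df(G)$ in terms of $n$ alone. Finally, in \S\,\ref{sec:lengths}, we turn to decompositions into three summands and to the sets of lengths of dense sets (Theorem \ref{th:three}).

\section{Preliminaries}\label{sec:prelim}
Here we set up notation and translate divisibility into a property of random digraphs.

\subsection{Generalities}
Throughout, $G$ is a finite group of order $n$, written multiplicatively unless noted otherwise. The \emph{density} of $S\subseteq G$ is $|S|/n$. We write $\EE_a$ for the average over $a\in G$ and $\llb 1,k\rrb$ for $\{1,\dots,k\}$. Logarithms are natural. Asymptotic notation refers to $n\to\infty$, and ``whp'' means ``with probability $1-o(1)$''. A \emph{sink} of a digraph is a vertex with no outgoing arc.

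We denote by $X_\delta$ the random subset of $G$ that omits each element independently with probability $\delta$. We will use Harris's inequality \cite{Ha}: Increasing events determined by finitely many independent coin tosses hold simultaneously with probability at least the product of their probabilities.

\subsection{Atoms and divisors}
The units of $\mathcal P_{\rm fin}(G)$ are the singletons. A set is \emph{decomposable} if it is a product of two non-units, and an \emph{atom} is a non-unit that is not decomposable. By \cite[Proposition 3.5]{AT}, the atoms are the translates of the atoms of the submonoid of sets containing $1_G$, so both monoids give the same defect. The \emph{set of lengths} $\mathsf L(X)$ consists of all $\ell$ such that $X$ is a product of $\ell$ atoms.

If $X=BA$, we call $A$ a \emph{right divisor} and $B$ a \emph{left divisor} of $X$. A point $x\in X$ is \emph{covered} by a set $A$ if $xa^{-1}A\subseteq X$ for some $a\in A$.

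Given $S\subseteq G\smallsetminus\{1_G\}$, choose $a_1,\dots,a_k\in G$ independently and uniformly. We let $\Gamma_k(S)$ be the digraph on $\llb1,k\rrb$ with an arc $i\to j$ whenever $a_i^{-1}a_j\in S$, and we denote by $p_k(S)$ the probability that $\Gamma_k(S)$ has no sink.

\begin{lemma}\label{lem:cover}
Let $X\in\mathcal P_{\rm fin}(G)$ and $W:=G\smallsetminus X$. The following hold:
\begin{enumerate}
\item A set $A$ is a right divisor of $X$ if and only if it covers every point of $X$. In this case $X=BA$ with $B:=G\smallsetminus WA^{-1}$.
\item If $2\le k<|X|$ and $\sum_{x\in X}p_k(x^{-1}W)<1/2$, then $X=BA$ for some non-units $A$ and $B$ with $|G\smallsetminus B|\le k|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $G\smallsetminus WA^{-1}$ is the set of all $b$ with $bA\subseteq X$. As for (ii), the random set $A:=\{a_1,\dots,a_k\}$ covers $x$ if and only if $\Gamma_k(x^{-1}W)$ has a sink. Since $\PP(a_1=a_2)\le1/2$, with positive probability $A$ is a non-unit covering all of $X$. Now apply (i), and observe that $|B|\ge|X|/k>1$.
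\end{proof}

\subsection{Literature}
Almost all subsets of $\ZZ/p\ZZ$ are atoms, see Alon, Granville, and Ubis \cite{AGU}; for the non-negative integers, see \cite{Sh,BG,AGL}. The extremal problem of \cite{GKS} belongs to a study of ``reducible'' and ``primitive'' sets continued in \cite{GS}. Its analogue for sumsets of the form $A+A$, raised by Green, lives on a much smaller scale \cite{Al}.

Some of our tools have close relatives elsewhere. The use of Harris's inequality in Lemma \ref{lem:harris}, and the resulting constant $(\log2)^2$, parallel the analysis of ``disguised'' items in group testing \cite{Ald,CGHL}. Lemma \ref{lem:divisors}(i) is a standard first moment estimate; far sharper results on large sumsets inside random sets of integers can be found in \cite{DMS}. In \S\,\ref{sec:sharp}, we rely on Gowers's theory of quasirandom groups \cite{Go}.

\section{The atomic defect of a finite group}\label{sec:defect}
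We begin with the lower bound in \eqref{eq:main}. For groups of prime order, it is due to \cite{GKS}, apart from the value of the constant.

\begin{proposition}\label{prop:lower}
Let $n$ be sufficiently large, and let $W\subseteq G$ with $|W|\le n/(6\log n)$. Then $G\smallsetminus W=BA$ for some non-units $A$ and $B$ with $|G\smallsetminus B|\le\frac32|W|\log n$.
\end{proposition}
\begin{proof}
Set $\delta:=1/(6\log n)$, $u:=\frac13e^{-1/3}$, and $k:=\lfloor u/\delta\rfloor\le\frac32\log n$. Let $S\subseteq G\smallsetminus\{1_G\}$ have density at most $\delta$. If $\Gamma_k(S)$ has no sink, there is a map $f:\llb1,k\rrb\to\llb1,k\rrb$ without fixed points such that all the arcs $i\to f(i)$ are present. Let $c(f)$ be the number of cycles of $f$. Deleting one arc from each cycle leaves a forest with $k-c(f)$ arcs. Exposing its vertices from the roots outwards, we see that this forest is present with probability at most $\delta^{k-c(f)}$.

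Let $T$ be the exponential generating function of rooted labeled trees. It satisfies $T(z)=ze^{T(z)}$, so that $T(u)=1/3$. A map without fixed points is a set of cycles of length at least $2$ of rooted trees, see \cite[\S\,II.5]{FS}. Hence $\sum_f\delta^{-c(f)}$ is $k!$ times the coefficient of $z^k$ in $\exp(C(z)/\delta)$, where $C:=\sum_{\ell\ge2}T^\ell/\ell$. All the coefficients are non-negative and $k!\le ek(k/e)^k$, so
\[
p_k(S)\le\sum_f\delta^{k-c(f)}\le k!\,(\delta/u)^ke^{C(u)/\delta}\le e^2k\,e^{-(u-C(u))/\delta}.
\]
Now $u>0.23884$ and $C(u)=\log\frac32-\frac13<0.07214$, whence $u-C(u)>0.1667>1/6$. It follows that $p_k(S)=o(1/n)$, and Lemma \ref{lem:cover}(ii) finishes the proof.
\end{proof}

To produce large atoms, we study the divisors of $X_\delta$. For a non-unit $A$, let $\beta(A)$ be the probability that, for every $a\in A$, the set $a^{-1}A\smallsetminus\{1_G\}$ has a point outside $X_\delta$. Thus a given $x\in G$ is an uncovered point of $X_\delta$ with probability $(1-\delta)\beta(A)$.

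\begin{lemma}\label{lem:harris}
If $0<\delta<1$ and $|A|=k\ge2$, then
\[
\beta(A)\ge\bigl(1-(1-\delta)^{k-1}\bigr)^k\ge\delta\, e^{-(\log2)^2/\delta}.
\]
The first inequality is an equality if the $k(k-1)$ quotients $a^{-1}b$ of distinct elements $a,b\in A$ are all different.
\end{lemma}
\begin{proof}
The event defining $\beta(A)$ is an intersection of $k$ events of probability $1-(1-\delta)^{k-1}$, each increasing in the set of omitted points. They are independent if the quotients are all different, and Harris's inequality applies in any case.

Next, put $\mu:=-\log(1-\delta)\ge\delta$ and $v:=(1-\delta)^{k-1}\le1-\delta$. Then
\begin{equation}\label{eq:v}
(1-v)^{k-1}=\exp\bigl(-\log v\cdot\log(1-v)/\mu\bigr).
\end{equation}
So it suffices to check that $\log v\cdot\log(1-v)$ is largest at $v=1/2$. This function is symmetric about $1/2$, and its derivative has the sign of $(1-v)\log(1-v)-v\log v$. The latter is concave on $[0,1/2]$ and vanishes at both ends, hence is non-negative there.
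\end{proof}

\begin{lemma}\label{lem:divisors}
Set $K:=\lceil(\log n)^4\rceil$, and assume $(\log n)^{-2}\le\delta\le1/2$. The following hold whp:
\begin{enumerate}
\item $|X_\delta|\ge n/3$, and $X_\delta=BA$ implies $\min(|A|,|B|)\le K$.
\item If $2\le|A|\le K$ and $A$ is a right divisor of $X_\delta$ or of $X_\delta^{-1}$, then $\beta(A)\le K^6/n$.
\end{enumerate}
In particular, if $\beta(A)>K^6/n$ whenever $2\le|A|\le K$, then $X_\delta$ is an atom whp.
\end{lemma}
\begin{proof}
(i) The bound on $|X_\delta|$ follows from Chebyshev's inequality. Assume it holds, and suppose $X_\delta=BA$ with $|A|,|B|>K$. By symmetry, we may take $|B|\ge\sqrt{n/3}>K^3$. Fix a $K$-element set $A'\subseteq A$. A left translate of $A'$ meets $bA'$ for at most $K^2$ values of $b$, so we can greedily select a $K$-element set $B'\subseteq B$ with $|B'A'|=K^2$. But $X_\delta$ contains a product set of this kind with probability at most $n^{2K}e^{-\delta K^2}=o(1)$.

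(ii) Fix $A$ with $2\le|A|\le K$ and $\beta(A)>K^6/n$. Whether $x$ is an uncovered point of $X_\delta$ depends only on $X_\delta\cap xA^{-1}A$. We can greedily select at least $n/K^4$ points $x$ for which the sets $xA^{-1}A$ are pairwise disjoint. By Lemma \ref{lem:cover}(i) and independence, $A$ is a right divisor of $X_\delta$ with probability at most
\[
\exp\bigl(-\tfrac12\beta(A)n/K^4\bigr)\le e^{-K^2/2}.
\]
There are at most $n^K$ choices of $A$, and $n^Ke^{-K^2/2}=o(1)$. The same applies to $X_\delta^{-1}$, which has the same distribution as $X_\delta$.

The last assertion follows, because $X=BA$ is equivalent to $X^{-1}=A^{-1}B^{-1}$.
\end{proof}

\begin{theorem}\label{th:threshold}
Fix $c>0$. The following hold:
\begin{enumerate}
\item If $c>(\log2)^2$ and $c/\log n\le\delta\le1/2$, then $X_\delta$ is an atom whp.
\item If $c<(\log2)^2$, $0<\delta\le c/\log n$, and $G$ has at most $n/(\log n)^3$ elements of order $2$, then $X_\delta$ is decomposable whp.
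\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{lem:harris}, every non-unit $A$ satisfies $\beta(A)\ge n^{-(\log2)^2/c-o(1)}>K^6/n$. So Lemma \ref{lem:divisors} applies.

(ii) Let $\mu:=-\log(1-c/\log n)$ and $k:=1+\lfloor(\log2)/\mu\rfloor$, so that $(1-\delta)^{k-1}\ge1/2$. Choose $a_1,\dots,a_k\in G$ independently and uniformly, and consider an equation $a_i^{-1}a_j=a_{i'}^{-1}a_{j'}$, where $i\ne j$, $i'\ne j'$, and $(i,j)\ne(i',j')$. Unless $(i',j')=(j,i)$, some index occurs exactly once, and the equation has probability $1/n$. In the remaining case it says that $(a_i^{-1}a_j)^2=1_G$. As $k=O(\log n)$, whp none of these equations holds.

Hence there is a $k$-element set $A$ for which the first inequality of Lemma \ref{lem:harris} is an equality, and
\[
\beta(A)\le2^{-k}\le n^{-(\log2)^2/c+o(1)}=o(1/n).
\]
So whp $A$ covers every point of $X_\delta$ and $|X_\delta|>k$, which makes $X_\delta$ decomposable.
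\end{proof}

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ and every group $G$ of sufficiently large order $n$,
\[
\frac{n}{6\log n}<\df(G)\le\bigl((\log2)^2+\varepsilon\bigr)\frac n{\log n}.
\]
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound, take $\delta:=((\log2)^2+\varepsilon/2)/\log n$ in Theorem \ref{th:threshold}(i), and note that $X_\delta$ omits $(1+o(1))\delta n$ points whp.
\end{proof}

\section{Sharpness of the upper bound}\label{sec:sharp}
If the $k$ vertices of $\Gamma_k(S)$ were sinks independently of each other, Lemma \ref{lem:cover}(ii) would give a lower bound matching the upper bound of Theorem \ref{th:main}. One obstacle is that $S$ may be concentrated on cosets of a large subgroup, or on similar sets. Another is that $S\cap S^{-1}$ may be large, so that arcs come in opposite pairs. We will see that in $\SL_2(\mathbf F_q)$ the first obstacle is absent, while the second affects only a few of the sets $S=x^{-1}W$.

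\subsection{A model with independent pairs}
For $r\in[0,1]$ and small $\delta$, let $\Gamma^*_k(\delta,r)$ be the following random digraph on $\llb1,k\rrb$. Independently for each pair of vertices, both arcs are present with probability $r\delta$, and each of the two arcs is present alone with probability $(1-r)\delta$. For $t>1$ we set
\begin{gather*}
h(t):=t\log t-(t-1)\log(t-1),\\
\Lambda(t,\lambda,r):=\lambda(t-1)+\tfrac12\lambda r(t-1)^2-h(t).
\end{gather*}

\begin{lemma}\label{lem:model}
Suppose $k\to\infty$ and $k\delta\to\lambda\in(0,\infty)$. The following hold:
\begin{enumerate}
\item For fixed $t>1$ and $s=o(k)$, the probability that $\Gamma_k^*(\delta,r)$ has at most $s$ sinks is at most $\exp((\Lambda(t,\lambda,r)+o(1))k)$, uniformly in $r$.
\item The probability that $\Gamma_k^*(\delta,1)$ has no sink is $\exp((\min_{t>1}\Lambda(t,\lambda,1)+o(1))k)$.
\end{enumerate}
\end{lemma}
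\begin{proof}
(i) Define $\delta'\sim\delta$ by $1-e^{-(2-r)\delta'}=(2-r)\delta$. For each ordered pair $(i,j)$, with $i=j$ allowed, run two independent Poisson processes for unit time. The first has rate $(1-r)\delta'$, and each of its events puts a ball in bin $i$. The second has rate $r\delta'/2$, and each of its events puts one ball in bin $i$ and one in bin $j$. For $i\ne j$, draw the arc $i\to j$ if there is an event attached to $(i,j)$ or $(j,i)$ and the earliest one puts a ball in bin $i$. The result is distributed as $\Gamma_k^*(\delta,r)$, and every empty bin is a sink.

Given the numbers of events of the two kinds, the balls fall into independent uniform bins. Their total number $M$ satisfies
\[
\EE\, t^M=\exp\bigl(k^2\delta'\bigl((1-r)(t-1)+\tfrac12r(t^2-1)\bigr)\bigr).
\]
Thus the probability in question is at most $\PP(M\ge N)$, where $N$ is independent of $M$ and counts the uniform throws needed to leave only $s$ bins empty. Since $N$ is a sum of independent geometric variables with success probabilities $j/k$, $s<j\le k$, a Riemann sum gives
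\[
\EE\, t^{-N}=\prod_{s<j\le k}\frac{j/k}{t-1+j/k}=e^{-(h(t)+o(1))k}.
\]
We conclude by the inequality $\PP(M\ge N)\le\EE\, t^{M-N}$.

(ii) Only the lower bound remains. Take $r=1$ and $s=0$ above, and write $\Lambda(t):=\Lambda(t,\lambda,1)$. The function $t\Lambda'(t)=\lambda t^2-t\log\frac t{t-1}$ increases from $-\infty$ to $\infty$; let $t_0$ be its zero. Fix $t>t_0$ and tilt the probability measure by $t^{M-N}$. Then $M-N$ has mean $(t\Lambda'(t)+o(1))k$ and variance $O(k)$, so it lies in $[0,2t\Lambda'(t)k]$ whp. Undoing the tilt and letting $t$ decrease to $t_0$, we get $\PP(M\ge N)\ge e^{(\Lambda(t_0)-o(1))k}$.

Let $P$ be the probability that there is no sink, and let $Z$ be the set of all $i$ with an event attached to $(i,i)$. Note that $Z$ is independent of the digraph, and that no bin is empty if and only if all sinks lie in $Z$. By Harris's inequality, the latter has probability at most $P\,(1-(1-\delta)^{k-1})^{-|Z|}$, given $Z$. As $|Z|$ is dominated by a Poisson variable of bounded mean, $\PP(M\ge N)=O(P)$, and we are done.
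\end{proof}

\subsection{Quasirandom groups}
Suppose every non-trivial irreducible complex representation of $G$ has degree at least $D$. Then the mixing inequality of \cite{Go,BNP} states that, for all $u,f:G\to[-1,1]$ with $\EE_af(a)=0$,
\begin{equation}\label{eq:mixing}
\EE_b\bigl|\EE_a\,u(a)f(b^{-1}a)\bigr|^2\le1/D.
\end{equation}
We need to control events of probability below $1/n$, which is much smaller than $1/D$. We get around this by discarding a few vertices.

\begin{proposition}\label{prop:compare}
Fix $\eta>0$ and $t>1$, and suppose that every non-trivial irreducible complex representation of $G$ has degree at least $n^\eta$. Let $S\subseteq G\smallsetminus\{1_G\}$ have density $\delta\in[1/(6\log n),1/\log n]$, and set $r:=|S\cap S^{-1}|/|S|$ and $k:=\lceil(\log2)/\delta\rceil$. Then, uniformly in $S$,
\[
p_k(S)\le\exp\bigl((\Lambda(t,\log2,r)+o(1))k\bigr).
\]
\end{proposition}
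\begin{proof}
Give each $g\in G$ the color $\kappa(g):=(1_S(g),1_S(g^{-1}))$, and call the color $(0,0)$ \emph{blank}. The arcs of $\Gamma_k(S)$ between $i<j$ are described by $\kappa(a_i^{-1}a_j)$. Those of $\Gamma_k^*(\delta,r)$ are described by $\kappa(g_{ij})$, where the $g_{ij}$ are independent and uniform in $G$.

For a color $c$, let $\nu_c$ be the density of $\kappa^{-1}(c)$ and put $f_c:=1_{\kappa^{-1}(c)}-\nu_c$. Set $J:=\lfloor\sqrt k\rfloor$, and note that $k\delta\le1$ and $(4k+1)^{2J}=n^{o(1)}$. We call a family $(a_i)_{i\in R}$, with $R\subseteq\llb1,k\rrb$, \emph{generic} if
\[
\Bigl|\EE_a\prod_{i\in I}f_{c_i}(a_i^{-1}a)\Bigr|\le n^{-\eta/4}
\]
for all non-empty $I\subseteq R$ with $|I|\le2J$ and all colors $c_i$. By \eqref{eq:mixing}, Markov's inequality, and a union bound, appending a uniform element to a generic family destroys genericity with probability at most $n^{-\eta/2+o(1)}$.

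\smallskip
\noindent\textsc{Claim.} \emph{If $(a_i)_{i\in R}$ is generic and $a$ and the $g_i$ are independent and uniform, then the laws of $(\kappa(a_i^{-1}a))_{i\in R}$ and $(\kappa(g_i))_{i\in R}$ are at total variation distance $o(1)$.}
\smallskip

Under either law, the expected number of non-blank entries is at most $2k\delta\le2$. So the patterns with at least $J$ non-blank entries have total probability at most $2/J$. By genericity, an event prescribing the colors of at most $2J$ entries has the same probability under both laws, up to an error of $4^Jn^{-\eta/4}$.

Now fix a pattern with non-blank entries $(c_i)_{i\in I}$, where $|I|<J$, and expand by inclusion-exclusion the condition that the other entries be blank. By the Bonferroni inequalities, the probability of the pattern lies between the truncations of orders $J-1$ and $J$. Each truncation involves $n^{o(1)}$ events of the kind just considered. Hence the two laws differ on this pattern by at most
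\[
n^{-\eta/4+o(1)}+\frac{2^J}{J!}\prod_{i\in I}\nu_{c_i}.
\]
Summing over these $n^{o(1)}$ patterns gives at most $n^{-\eta/4+o(1)}+e^22^J/J!=o(1)$, which proves the claim.

We now build both digraphs together, along with a set $R$ of \emph{retained} vertices that is initially empty. At step $j$, conditionally on the past, we sample a uniform $a_j$ and a uniform tuple $(g_{ij})_{i<j}$. By the claim, we can couple them so that whp $\kappa(a_i^{-1}a_j)=\kappa(g_{ij})$ for all $i\in R$. We retain $j$ if this happens and the enlarged family is generic. The two digraphs have the right distributions, and each vertex is discarded with conditional probability at most some $\varepsilon_0=o(1)$.

Set $\varepsilon_1:=|\log\varepsilon_0|^{-1/2}$ and $\varepsilon_2:=|\log\varepsilon_1|^{-1/2}$. More than $\varepsilon_1k$ vertices are discarded with probability at most $2^k\varepsilon_0^{\varepsilon_1k}$. Next, fix disjoint sets $Z,Z'\subseteq\llb1,k\rrb$ with $|Z|\le\varepsilon_1k$ and $|Z'|\ge\varepsilon_2k$. Given $(a_j)_{j\in Z}$, the vertices of $Z'$ send arcs of $\Gamma_k(S)$ into $Z$ independently, each with probability at most $\delta|Z|\le\varepsilon_1$. So the probability that all of them do, for some such $Z$ and $Z'$, is at most $4^k\varepsilon_1^{\varepsilon_2k}$. Both bounds are $O(e^{-Ck})$ for every fixed $C$.

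Suppose that neither of these two events occurs and that $\Gamma_k(S)$ has no sink. The digraphs agree on $R$. Therefore every sink of $\Gamma^*_k(\delta,r)$ is either discarded or sends an arc of $\Gamma_k(S)$ to a discarded vertex. There are thus at most $(\varepsilon_1+\varepsilon_2)k=o(k)$ such sinks, and Lemma \ref{lem:model}(i) completes the proof.
\end{proof}

\subsection{Special linear groups}
The next lemma will show that $r$ is small for all but about $n^{2/3}$ translates of a given set.

\begin{lemma}\label{lem:centers}
Let $G=\SL_2(\mathbf F_q)$, let $W\subseteq G$ have density $\delta$, and put $\rho(x):=\EE_g1_W(xg)1_W(xg^{-1})$. Then $\EE_x(\rho(x)-\delta^2)^2=O(1/q)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
We use the following facts from the character tables, see \cite[\S\,5.2]{FH}. The non-trivial irreducible representations $\pi$ of $G$ have degrees $d_\pi\in[(q-1)/2,q+1]$. Each irreducible character of $G$ is a constituent of the restriction $\psi$ of an irreducible character of $\mathrm{GL}_2(\mathbf F_q)$, and such a $\psi$ satisfies $\psi(1)\le q+1$ and $|\psi(g)|\le2$ for all non-scalar $g$. Since $G$ has at most two scalar matrices and $n=q^3-q$, every multiplicity in $\pi\otimes\pi$ is bounded, for a suitable $\psi$, by
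\begin{equation}\label{eq:mult}
\EE_g|\chi_\pi(g)|^2|\psi(g)|\le2(q+1)^3/n+2=O(1).
\end{equation}

Take all representations unitary, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Expand $1_W(y)-\delta=\sum_{\pi\ne1}d_\pi\tr(F_\pi\pi(y))$, so that $\sum d_\pi\|F_\pi\|^2\le1$. Schur orthogonality yields
\[
\rho(x)-\delta^2=\sum_{\pi\ne1}d_\pi\tr\bigl((F_\pi\pi(x))^2\bigr).
\]
By the triangle inequality in $L^2(G)$, it is enough to prove that, for every $\pi\ne1$ and every matrix $F$, the function $\varphi(x):=\tr((F\pi(x))^2)$ satisfies $\EE_x|\varphi(x)|^2=O(\|F\|^4/q)$.

We have $\varphi(x)=\tr(Q(\pi\otimes\pi)(x))$, where $Q:=\sigma(F\otimes F)$ and $\sigma$ swaps the tensor factors; note that $\|Q\|=\|F\|^2$. Choose an orthonormal basis in which $\pi\otimes\pi$ is block diagonal, with equal blocks for equivalent constituents. Then $\varphi(x)=\sum_\tau\tr(Q_\tau\tau(x))$, where $Q_\tau$ is the sum of the diagonal blocks of $Q$ belonging to the irreducible representation $\tau$. Hence
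\[
\EE_x|\varphi(x)|^2=\sum_\tau\|Q_\tau\|^2/d_\tau.
\]
By \eqref{eq:mult} and the Cauchy--Schwarz inequality, the non-trivial $\tau$ contribute $O(\|Q\|^2/q)$.

By Schur's lemma, the trivial representation occurs at most once. If it does, an invariant unit vector $w$, viewed as a matrix, is $d_\pi^{-1/2}$ times a unitary matrix. Therefore
\[
|\langle Qw,w\rangle|=|\langle FwF^{\mathsf T},w^{\mathsf T}\rangle|\le\|Fw\|\,\|w^{\mathsf T}\overline F\|=\|F\|^2/d_\pi,
\]
and the trivial representation contributes $O(\|F\|^4/q^2)$.
\end{proof}

\begin{theorem}\label{th:SL2}
If $G=\SL_2(\mathbf F_q)$ and $q\to\infty$, then $\df(G)=((\log2)^2+o(1))\,n/\log n$.
\end{theorem}
\begin{proof}
Fix $c<(\log2)^2$, and let $W\subseteq G$ have density $\delta\le c/\log n$. By Theorem \ref{th:main}, it suffices to show that $X:=G\smallsetminus W$ is decomposable for large $q$, and we may assume $\delta\ge1/(6\log n)$. Set $k:=\lceil(\log2)/\delta\rceil$, so that $2^{-k}\le n^{-(\log2)^2/c}$.

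For $x\in X$, Proposition \ref{prop:compare} applies to $S=x^{-1}W$ with $\eta=1/4$ and $r=\rho(x)/\delta$. Let $E$ be the set of all $x\in X$ with $\rho(x)>2\delta^2$. By Lemma \ref{lem:centers}, $|E|=O(n/(q\delta^4))\le n^{2/3+o(1)}$.

If $x\in X\smallsetminus E$, then $r\le2\delta$, and we use $\Lambda(2,\log2,r)=-(1-r/2)\log2$. If $x\in E$, we use instead
\[
\Lambda(\tfrac32,\log2,r)\le\tfrac{13}8\log2-\tfrac32\log3=-0.5215\ldots<-\tfrac34\log2.
\]
Altogether,
\[
\sum_{x\in X}p_k(x^{-1}W)\le n^{1-(\log2)^2/c+o(1)}+n^{2/3-3/4+o(1)}=o(1),
\]
and $X$ is decomposable by Lemma \ref{lem:cover}(ii).
\end{proof}

\subsection{Elementary abelian 2-groups}
When every element is its own inverse, all arcs come in opposite pairs. This changes the threshold constant to
\[
\gamma:=\max_{t>1}\frac{h(t)^2}{2(t^2-1)}=0.3658\ldots
\]

\begin{theorem}\label{th:two}
Let $G$ be an elementary abelian $2$-group, fix $c>0$, and set $\delta:=c/\log n$. Then whp $X_\delta$ is an atom if $c>\gamma$, and is decomposable if $c<\gamma$. In particular, $\df(G)\le(\gamma+o(1))\,n/\log n$.
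\end{theorem}
\begin{proof}
Let $P_k$ be the probability that $\Gamma_k^*(\delta,1)$ has no sink; that is, that a graph on $k$ vertices with independent edges of probability $\delta$ has no isolated vertex. If $k\delta\to\lambda\in(0,\infty)$, Lemma \ref{lem:model}(ii) gives
\[
\delta\log P_k\to\min_{t>1}\bigl(\tfrac12\lambda^2(t^2-1)-\lambda h(t)\bigr),
\]
and the minimum of the right-hand side over $\lambda$ is $-\gamma$. If $k\ge2$ and $k\delta$ tends to $0$ or $\infty$, then $\delta\log P_k\to0$: This follows from \eqref{eq:v}, since $P_k\ge(1-(1-\delta)^{k-1})^{2(k-1)}$ by Harris's inequality. Passing to subsequences, we conclude that $\min_{k\ge2}P_k=n^{-\gamma/c+o(1)}$, and that the minimum is attained at some $k=O(\log n)$.

Now let $|A|=k\ge2$, and join distinct $a,b\in A$ by an edge if $ab\notin X_\delta$. Then $\beta(A)$ is the probability that this graph has no isolated vertex. The pairs with a given product form a matching and share one coin toss. Given all other edges, the absence of isolated vertices is either impossible or equivalent to the presence of a specific subset of this matching. So giving the pairs of the matching independent tosses does not increase its probability. Doing so for one matching at a time, we find $\beta(A)\ge P_k$. If $c>\gamma$, Lemma \ref{lem:divisors} thus shows that $X_\delta$ is an atom whp.

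If $c<\gamma$, take $k=O(\log n)$ minimizing $P_k$. A random choice provides a $k$-element set $A$ whose unordered pairs have distinct products. Then $\beta(A)=P_k=o(1/n)$, and $X_\delta$ is decomposable whp.
\end{proof}

\section{Three summands and sets of lengths}\label{sec:lengths}
A dense random set first becomes decomposable at the threshold of Theorem \ref{th:threshold}. We now show that longer factorizations appear only much later. In this section, $G$ is abelian and written additively, and
\[
K:=\lceil(\log n)^4\rceil,\qquad L:=\log\log n,\qquad m:=\frac{\log n}{20L^2}.
\]

\begin{lemma}\label{lem:spread}
Let $n$ be large and $(\log n)^{-2}\le\delta\le1/2$. If $2\le|A|\le K$ and $\beta(A)<n^{-1/2}$, then there is $A'\subseteq A$ such that $|A'|\ge m$ and $|A'\cap(A-z)|\le|A'|/m$ for all $z\ne0$.
\end{lemma}
\begin{proof}
Start with $A'=A$. As long as some $z\ne0$ violates the last inequality, remove $A'\cap(A-z)$ from $A'$. This stops after at most $1+m\log K\le5mL$ steps. Suppose the final set is empty. Then the event defining $\beta(A)$ occurs whenever $X_\delta$ omits all the elements $z$ that were used. So $\beta(A)\ge\delta^{5mL}\ge n^{-1/2}$, a contradiction.

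Thus $A'$ is non-empty. Since $|A|\ge2$, it meets $A-z$ for some $z\ne0$, and this forces $|A'|\ge m$.
\end{proof}

\begin{theorem}\label{th:three}
Let $G$ be an abelian group of large order $n$. The following hold:
\begin{enumerate}
\item Every subset of $G$ omitting at most $n/(9(\log n)^2)$ elements is a sum of three non-units.
\item If $L^6/(\log n)^2\le\delta\le1/2$, then whp $X_\delta$ is not a sum of three non-units.
\item If $G$ is cyclic or has odd order, $c<(\log2)^2$ is fixed, and $L^6/(\log n)^2\le\delta\le c/\log n$, then $\mathsf L(X_\delta)=\{2\}$ whp.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows by applying Proposition \ref{prop:lower} twice, and (iii) is immediate from (ii) and Theorem \ref{th:threshold}(ii).

For (ii), assume the conclusions of Lemma \ref{lem:divisors}, and suppose $X_\delta=A_1+A_2+B$, where the summands are non-units and $B$ is the largest. Then $|B|\ge(n/3)^{1/3}>K$, so $A:=A_1+A_2$ has at most $K$ elements. Hence $\beta(A_1)$, $\beta(A_2)$, and $\beta(A)$ are all smaller than $n^{-1/2}$.

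By Lemma \ref{lem:spread}, $|A_2|\ge m$, and there is $A_1'\subseteq A_1$ with $|A_1'|\ge m$ whose translates by distinct elements share at most $|A_1'|/m$ points. Translating $A_1'$ by $s:=\lfloor m\rfloor$ elements of $A_2$, we obtain
\[
|A|\ge|A_1'|\Bigl(s-\frac{s^2}{2m}\Bigr)\ge\frac{m^2}3.
\]
Consequently $\delta|A|\ge L^2/1200$, and a union bound gives $\beta(A)\ge1-K(1-\delta)^{|A|-1}=1-o(1)$. This is a contradiction.
\end{proof}

\section{Closing remarks}
We have determined the order of magnitude of $\df(G)$ for every finite group, but its asymptotic value only for $\SL_2(\mathbf F_q)$. Is it true that $\df(\ZZ/p\ZZ)\sim(\log2)^2p/\log p$? By Theorem \ref{th:threshold}, a counterexample cannot be a typical random set. Likewise, is $\gamma$ the limit inferior of $\df(G)\log|G|/|G|$ over all finite groups? The limit superior is $(\log2)^2$, by Theorems \ref{th:main} and \ref{th:SL2}.

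One can also ask how many elements a subset of a finite abelian group must omit if it is not a sum of $\ell$ non-units. We have shown that the answer is $n/(\log n)^{\ell-1+o(1)}$ for $\ell=2$ and $\ell=3$. Iterating Proposition \ref{prop:lower} gives the same expression as a lower bound for every fixed $\ell$, but we do not know whether it remains sharp for $\ell\ge4$.

\end{document}
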